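\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\heading}[1]{\bigskip\begin{center}\large #1\end{center}\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremp}{Theorem 2$'$}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE CENTRAL LIMIT THEOREM\\[.4pc]
FOR PLANCHEREL RANDOM PARTITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{1. INTRODUCTION}

Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be a \emph{partition} of $n$, that is,
a non-increasing sequence of non-negative integers with sum $n$. We draw its
\emph{Young diagram} with a column of height $\lambda_i$ over each interval
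$(i-1,i]$. If $d_\lambda$ counts the standard tableaux of shape $\lambda$, then
the weights
$$
P_n(\lambda):=\frac{d_\lambda^2}{n!}
$$
form the \emph{Plancherel measure}. It is the law of the shape which the
Robinson--Schensted correspondence assigns to a uniform permutation of $n$
elements (see \cite{F}).

By the theorem of Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}, the
random diagram, shrunk by the factor $\sqrt n$, concentrates near the curve
$y=\omega(x)$ given by
\begin{equation}\label{eq:omega}
x=\frac2\pi\,(\sin\theta-\theta\cos\theta),\qquad y=x+2\cos\theta,
\qquad 0\le\theta\le\pi .
\end{equation}
Write $\theta_x$ for the parameter belonging to $x\in(0,2)$, and measure the
deviation from this curve by
$$
\Delta_n(x):=\lambda_{\lceil\sqrt n\,x\rceil}-\sqrt n\,\omega(x).
$$
In the coordinates $u=x-y$, $v=x+y$, the boundary of the shrunken diagram,
continued along the axes, is the graph of a $1$-Lipschitz function
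$\widetilde\lambda_n(u)$. For $|u|<2$ the corresponding deviation is
$$
\widetilde\Delta_n(u):=\sqrt n\,\bigl(\widetilde\lambda_n(u)-\Omega(u)\bigr),
\qquad
\Omega(u):=\frac2\pi\Bigl(u\arcsin\frac u2+\sqrt{4-u^2}\Bigr).
$$

Kerov \cite{K} (see also \cite{IO}) proved that integrals of the deviation
against polynomials are asymptotically Gaussian. The fluctuations at individual
points were found by Bogachev and Su \cite{BS} (see also \cite{BS2}): they are
Gaussian of order $\sqrt{\log n}$, as in Gustavsson's theorem \cite{G} for the
Gaussian Unitary Ensemble. Their argument reduces the problem to the mean and
variance of a particle count in the discrete Bessel process. The difficulty lies
in these two moments, which they obtain from the asymptotics of the Bessel
function $J_k(r)$ in several ranges of $k$ and $r$. Tolmachov \cite{T} later
treated the variance using Debye's formula together with steepest descent
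estimates in the bulk, at the edge and beyond the edge.

The purpose of this note is to give a complete proof which \emph{uses no
asymptotic formula for Bessel functions}. Both moments are found, with bounded
error, from the generating function and the three-term recurrence. Apart from
textbook facts, the only result taken on trust is the determinantal formula of
Borodin, Okounkov and Olshanski \cite{BOO} and Johansson \cite{J}, which is also
the starting point of \cite{BS}.

\heading{2. MAIN RESULTS}

The normalized deviations are
$$
Y_n(x):=\frac{2\theta_x\,\Delta_n(x)}{\sqrt{\log n}}\,,\qquad
\widetilde Y_n(u):=\frac{\pi\,\widetilde\Delta_n(u)}{\sqrt{\log n}}\,.
$$
In this section all points may depend on $n$, and convergence means convergence
in distribution under $P_n$ as $n\to\infty$.

\begin{theorem}\label{th1}
If $x$ stays in a compact subset of $(0,2)$, then $Y_n(x)$ converges to
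${\mathcal N}(0,1)$.
\end{theorem}

This is the main theorem of \cite{BS}. It is the case $m=0$ of the following
joint limit theorem.

\begin{theorem}\label{th2}
Let $x_0,\dots,x_m$ stay in a compact subset of $(0,2)$, and suppose that for
some constants $s_{ij}\in[0,1]$
\begin{equation}\label{eq:s}
\max\bigl\{|x_i-x_j|,\,n^{-1/2}\bigr\}=n^{-s_{ij}/2+o(1)},\qquad 0\le i,j\le m .
\end{equation}
Then $(Y_n(x_0),\dots,Y_n(x_m))$ converges to the centered Gaussian vector with
covariance matrix $(s_{ij})$.
\end{theorem}

\begin{theoremp}
If $u_0,\dots,u_m$ stay in a compact subset of $(-2,2)$ and satisfy
\eqref{eq:s} in place of $x_0,\dots,x_m$, then
$(\widetilde Y_n(u_0),\dots,\widetilde Y_n(u_m))$ has the same limit.
\end{theoremp}

\begin{remark}
In \cite[Theorems 2 and 2$'$]{BS} the point $x_0$ is fixed,
$|x_0-x_i|=n^{-s_i/2+o(1)}$ for $i\ge1$, $s_0=1$, and the covariance for $i\ne j$
is $\min\{s_i,s_j\}$. If $s_i\neq s_j$ or $s_i=s_j=1$, the triangle inequality
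gives \eqref{eq:s} with exactly this value of $s_{ij}$. Two conventions are tacit
in that formulation, and without them it fails.

First, when $s_i=s_j<1$ one needs $|x_i-x_j|=n^{-s_i/2+o(1)}$; for instance,
$x_i=x_j$ must be excluded. Theorem~\ref{th2}, applied along subsequences, shows
that this condition is necessary as well as sufficient. Second, the points with
$s_i=0$ are meant to stay in the bulk. For example, $x=n^{-1/2}$ gives
$\theta_x=O(n^{-1/6})$, and then $Y_n(x)\to0$ in probability because
$n^{-1/6}(\lambda_1-2\sqrt n)$ is tight \cite{BDJ}.
\end{remark}

\heading{3. POISSONIZATION}

For $t>0$ let $P^t:=e^{-t}\sum_{n\ge0}(t^n/n!)\,P_n$, with expectation $E^t$, and
put $r:=2\sqrt t$. We work with the counting function
$$
N(a)=N(a;\lambda):=\#\{i\ge1:\ \lambda_i-i\ge a\},\qquad a\in\RR .
$$
To center it, take $U$ uniform on $[0,\pi]$ and set
$$
\mu_r(a):=E\,(r\cos U-a)_+\,,\qquad
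\xi_t(a):=\frac{2\pi\,\bigl(N(a)-\mu_r(a)\bigr)}{\sqrt{\log t}}\,.
$$
The function $\mu_r(a)$ is $1$-Lipschitz in each of $a$ and $r$. At
$a=r\cos\theta$, $0<\theta<\pi$,
\begin{equation}\label{eq:mu}
\mu_r(a)=\frac r\pi\,(\sin\theta-\theta\cos\theta),\qquad
\mu_r'(a)=-\frac\theta\pi\,,\qquad
\mu_r''(a)=\frac1{\pi r\sin\theta}\,.
\end{equation}

\begin{theorem}\label{th3}
{\rm(a)} For all $t>0$ and $a\in\RR$, we have $|E^tN(a)-\mu_r(a)|\le4$.

{\rm(b)} Let $t\to\infty$ along any sequence. Suppose that $a_0/r,\dots,a_m/r$
stay in a compact subset of $(-1,1)$ and that $1+|a_i-a_j|=r^{1-s_{ij}+o(1)}$.
Then, under $P^t$, the vector $(\xi_t(a_0),\dots,\xi_t(a_m))$ converges in
distribution to the centered Gaussian vector with covariance matrix $(s_{ij})$.
\end{theorem}

Theorem~\ref{th3} is proved in Sect.~4. Let us first deduce the results of
Sect.~2 from it.

\begin{proof}[Proof of Theorems $2$ and $2'$]
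\emph{De-poissonization.} Let $\lambda^{(k)}$ be the Robinson--Schensted shape of
the first $k$ terms of a sequence of independent uniform variables. Then
$\lambda^{(k)}$ has law $P_k$, and $\lambda^{(k)}\subset\lambda^{(k+1)}$. If
$\Pi$ is an independent Poisson process of unit rate, $\lambda^{(\Pi(t))}$ has
law $P^t$. Put $c:=(\log n)^{1/4}$ and $t_\pm:=n\pm c\sqrt n$. By Chebyshev's
inequality, $\Pi(t_-)\le n\le\Pi(t_+)$ with probability $1-O(c^{-2})$. Since
$N(a;\lambda)$ increases with $\lambda$, on this event
$$
\bigl|N(a;\lambda^{(n)})-N(a;\lambda^{(\Pi(n))})\bigr|
\le N(a;\lambda^{(\Pi(t_+))})-N(a;\lambda^{(\Pi(t_-))}).
$$
The right side is always non-negative, and by Theorem~\ref{th3}(a) its mean is at
most $2\sqrt{t_+}-2\sqrt{t_-}+8=O(c)=o(\sqrt{\log n}\,)$. By Markov's inequality,
Theorem~\ref{th3}(b) with $t=n$ therefore holds under $P_n$ too. In the rest of
this proof $r=2\sqrt n$.

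\emph{Rotated coordinates.} For integer $a$, the line $y=x+a$ meets the boundary
of the unscaled diagram at $(N(a),N(a)+a)$. Hence, with $a:=-\sqrt n\,u$, we have
$\sqrt n\,\widetilde\lambda_n(u)=2N(a)+a+O(1)$, while \eqref{eq:mu} gives
$\sqrt n\,\Omega(u)=2\mu_r(a)+a$. Thus $\widetilde Y_n(u)=\xi_n(a)+o(1)$, and
Theorem~2$'$ follows.

\emph{Original coordinates.} Fix $z_0,\dots,z_m\in\RR$, and put
$p_i:=\lceil\sqrt n\,x_i\rceil$ and
$$
a_i:=\sqrt n\,\omega(x_i)-p_i+\frac{z_i\sqrt{\log n}}{2\theta_{x_i}}
=r\cos\theta_{x_i}+\frac{z_i\sqrt{\log n}}{2\theta_{x_i}}+O(1).
$$
By \eqref{eq:omega}, \eqref{eq:mu} and Taylor's formula,
$\mu_r(a_i)=p_i-z_i\sqrt{\log n}/(2\pi)+O(1)$. As $\lambda_p-p$ decreases in $p$,
$$
\{Y_n(x_i)<z_i\}=\{\lambda_{p_i}-p_i<a_i\}=\{N(a_i)<p_i\}
=\{\xi_n(a_i)<z_i+o(1)\},
$$
where the $o(1)$ is not random. The map $x\mapsto\cos\theta_x$ has derivative
$-\pi/(2\theta_x)$, so it is bi-Lipschitz on compact subsets of $(0,2)$.
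Consequently
$$
1+|a_i-a_j|=\bigl(1+\sqrt n\,|x_i-x_j|\bigr)\,n^{o(1)}=r^{1-s_{ij}+o(1)},
$$
and Theorem~\ref{th3}(b) applies. The limit vector has standard normal
components, so its distribution function is continuous, and
$P_n\{Y_n(x_i)<z_i,\ 0\le i\le m\}$ tends to its value at $(z_0,\dots,z_m)$.
\end{proof}

\heading{4. PROOF OF THEOREM 3}

The Bessel functions $J_k=J_k(r)$, $k\in\ZZ$, are the Fourier coefficients in
\begin{equation}\label{eq:gen}
e^{\ii r\sin\varphi}=\sum_{k\in\ZZ}J_k\,e^{\ii k\varphi}.
\end{equation}
They are real and, for fixed $r$, decay faster than any power of $|k|$. We have
$J_0(r)=E\,e^{\ii r\cos U}$ and $J_0'=-J_1$, and differentiation of
\eqref{eq:gen} in $\varphi$ gives
\begin{equation}\label{eq:rec}
J_{k-1}+J_{k+1}=\frac{2k}{r}\,J_k .
\end{equation}

Let ${\mathcal D}(\lambda):=\{\lambda_i-i:\ i\ge1\}$. The theorem of \cite{BOO,J}
states that $P^t\{F\subset{\mathcal D}(\lambda)\}=\det[K(k,l)]_{k,l\in F}$ for
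every finite $F\subset\ZZ$, where
\begin{equation}\label{eq:K}
K(k,l)=\sum_{j\ge1}J_{k+j}J_{l+j},\qquad
(k-l)\,K(k,l)=\frac r2\,(J_kJ_{l+1}-J_{k+1}J_l).
\end{equation}
(The second formula follows from the first by \eqref{eq:rec} and telescoping.)
The function \eqref{eq:gen} has modulus one, so the shifts of the sequence
$(J_k)$ are orthonormal. Hence $K$ is an orthogonal projection in $\ell^2(\ZZ)$.

Let $f,g$ be bounded real functions on $\ZZ$ vanishing on a left half-line, and
write $X_f:=\sum_{k\in{\mathcal D}(\lambda)}f(k)$. The cases $|F|\le2$ of the
determinantal formula and the identity $\sum_lK(k,l)^2=K(k,k)$ give
\begin{equation}\label{eq:moments}
\begin{aligned}
E^tX_f&=\sum_kf(k)\,K(k,k),\\
\Cov(X_f,X_g)&=\frac12\sum_{k,l}\bigl(f(k)-f(l)\bigr)\bigl(g(k)-g(l)\bigr)K(k,l)^2 .
\end{aligned}
\end{equation}

The first lemma, a form of the Costin--Lebowitz--Soshnikov theorem \cite{CL,S},
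shows that only these two moments matter.

\begin{lemma}\label{lm:clt}
If $\varepsilon:=\sup|f|\le\frac12$ and $V:=\Var X_f$, then, with an absolute
implied constant,
$$
E^t e^{\ii X_f}=\exp\bigl(\ii E^tX_f-\tfrac12V+O(\varepsilon V)\bigr).
$$
\end{lemma}

\begin{proof}
We treat functions as multiplication operators, and write $K^\perp:=I-K$ and
$\|\cdot\|_2$ for the Hilbert--Schmidt norm. For $0\le s\le1$ let
$A_s:=Ke^{\ii sf}K$, acting on the range of $K$. Since
$\sum_k|f(k)|K(k,k)<\infty$, the operator $A_s-I$ is of trace class and is
differentiable in $s$ in trace norm. Expanding
$\prod_{k\in{\mathcal D}(\lambda)}\bigl(1+(e^{\ii sf(k)}-1)\bigr)$ gives the usual
Fredholm determinant $\psi(s):=E^te^{\ii sX_f}=\det A_s$. As
$\|A_s-I\|\le\varepsilon$, the operator $A_s$ is invertible and
$\|A_s^{-1}-I\|\le2\varepsilon$.

Let $B:=K^\perp fK$, so that $fK=KfK+B$ and
$\|B\|_2^2=\Tr(Kf^2K)-\Tr(KfKfK)=V$. Jacobi's formula gives
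$$
\frac{\psi'(s)}{\psi(s)}=\ii\Tr\bigl(A_s^{-1}Ke^{\ii sf}fK\bigr)
=\ii E^tX_f+\ii\Tr\bigl(A_s^{-1}\,Ke^{\ii sf}K^\perp B\bigr).
$$
Now $Ke^{\ii sf}K^\perp=\ii sB^*+K(Kh-hK)K^\perp$, where
$h:=e^{\ii sf}-\ii sf$. Since $|h(k)-h(l)|\le\varepsilon|f(k)-f(l)|$, formula
\eqref{eq:moments} shows that $\|Kh-hK\|_2^2\le2\varepsilon^2V$. By the
Cauchy--Schwarz inequality for traces,
$\psi'(s)/\psi(s)=\ii E^tX_f-sV+O(\varepsilon V)$. Integrate over $[0,1]$.
\end{proof}

To find the moments, introduce an integer-valued random variable $S$ with
$P\{S=k\}=J_k^2$. By \eqref{eq:K} and \eqref{eq:moments},
\begin{equation}\label{eq:EN}
E^tN(a)=\sum_{k\ge a}\sum_{j\ge1}J_{k+j}^2=E\,(S-a)_+\,,\qquad a\in\ZZ .
\end{equation}
We need two exact identities for $S$. First, by \eqref{eq:gen} and Parseval's
formula,
\begin{equation}\label{eq:char}
E\,e^{\ii\varphi S}
=\frac1{2\pi}\int_{-\pi}^{\pi}
e^{\ii r\sin(\tau+\varphi/2)-\ii r\sin(\tau-\varphi/2)}\,d\tau
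=J_0\Bigl(2r\sin\frac\varphi2\Bigr).
\end{equation}
In particular, $ES=0$ and $ES^2=r^2/2$. Second,
\begin{equation}\label{eq:Q}
Q_k:=J_k^2+J_{k+1}^2-\frac{2k+1}{r}\,J_kJ_{k+1}
=\frac2{r^2}\,E\bigl[S\,{\bf 1}_{\{S>k\}}\bigr].
\end{equation}
Indeed, both sides vanish as $k\to+\infty$, and by \eqref{eq:rec}
\begin{align*}
Q_k-Q_{k-1}&=(J_{k+1}-J_{k-1})\Bigl(J_{k+1}+J_{k-1}-\frac{2k}rJ_k\Bigr)
-\frac{J_k(J_{k+1}+J_{k-1})}r\\
&=-\frac{2k}{r^2}\,J_k^2 .
\end{align*}
Since $ES_+=\frac12E|S|\le r/2$, identity \eqref{eq:Q} implies
\begin{equation}\label{eq:bound}
\Bigl(1-\frac{|2k+1|}{2r}\Bigr)\bigl(J_k^2+J_{k+1}^2\bigr)\le Q_k\le\frac1r\,.
\end{equation}

\begin{lemma}\label{lm:mean}
For all $r>0$ and $a\in\RR$, we have $|E\,(S-a)_+-\mu_r(a)|\le3$.
\end{lemma}

\begin{proof}
Apply the formula
$y_+=\frac y2+\frac1\pi\int_0^\infty(1-\cos y\varphi)\,\varphi^{-2}\,d\varphi$
to $y=S-a$ and to $y=r\cos U-a$. Both variables have mean $-a$, so by
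\eqref{eq:char}
$$
E\,(S-a)_+-\mu_r(a)=\frac1\pi\int_0^\infty
\Bigl[J_0(r\varphi)-J_0\Bigl(2r\sin\frac\varphi2\Bigr)\Bigr]
\frac{\cos a\varphi}{\varphi^2}\,d\varphi .
$$
We have $J_0(z)^2+J_1(z)^2\le2/z$ for all $z>0$: for $z\ge1$ use \eqref{eq:bound}
with $k=0$, and for $z<1$ use $\sum_kJ_k(z)^2=1$. For $\varphi\le1$, the two
arguments of $J_0$ in the integral lie in $[r\varphi/2,r\varphi]$ and differ by
at most $r\varphi^3$. As $J_0'=-J_1$, the bracket is then at most
$4(r\varphi)^{-1/2}\min\{1,r\varphi^3\}$ in modulus. For $\varphi>1$ it is at
most $2$. The integral is therefore bounded in modulus by
\[
4\int_0^{r^{-1/3}}\!(r\varphi)^{1/2}\,d\varphi
+4\int_{r^{-1/3}}^\infty r^{-1/2}\varphi^{-5/2}\,d\varphi+2
=\frac83+\frac83+2<3\pi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:cov}
Fix $\delta\in(0,\frac12)$. As $r\to\infty$, uniformly in integers $a\le b$ with
$|a|,|b|\le(1-2\delta)r$,
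$$
\Cov\bigl(N(a),N(b)\bigr)=\frac1{2\pi^2}\log\frac{r}{1+b-a}+O(1).
$$
\end{lemma}

\begin{proof}
Implied constants depend only on $\delta$. Write $a=r\cos\theta$ with
$0<\theta<\pi$, and note that $\sin\theta$ is bounded away from zero.

\emph{Step 1: removing the edges.} By \eqref{eq:moments}, the covariance equals
$\sum_{k\ge b,\,l<a}K(k,l)^2$. By \eqref{eq:K} and $\sum_kJ_k^2=1$,
\begin{equation}\label{eq:tail}
\sum_{k,l\in\ZZ}(k-l)^2K(k,l)^2\le r^2 .
\end{equation}
So the pairs with $k-l>\delta r$ contribute at most $\delta^{-2}$, and we may sum
over
$$
T:=\{(k,l):\ k\ge b,\ l<a,\ k-l\le\delta r\}.
$$
For $1\le d\le\delta r$, exactly $(d-(b-a))_+$ of these pairs have $k-l=d$. Hence
\begin{equation}\label{eq:sums}
\sum_T\frac1{k-l}\le r,\qquad
\sum_T\frac1{(k-l)^2}=\log\frac r{1+b-a}+O(1).
\end{equation}
On $T$, both $|k-a|$ and $|l-a|$ are at most $k-l$. All indices used below are
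thus within $\delta r+1$ of $a$, and there $J_k=O(r^{-1/2})$ by \eqref{eq:bound}.

\emph{Step 2: a sine form of the kernel.} Define
$$
\zeta_k:=\sqrt{\frac{\pi r}{2\sin\theta}}\;\bigl(J_{k+1}-e^{-\ii\theta}J_k\bigr)=O(1).
$$
For $k\ne l$, formula \eqref{eq:K} becomes
$K(k,l)=\operatorname{Im}(\zeta_k\bar\zeta_l)/(\pi(k-l))$, so that
\begin{equation}\label{eq:sine}
K(k,l)^2=\frac{|\zeta_k|^2|\zeta_l|^2-\operatorname{Re}(\zeta_k^2\bar\zeta_l^{\,2})}
{2\pi^2(k-l)^2}\,.
\end{equation}
We claim that
\begin{equation}\label{eq:zeta}
\zeta_k=e^{\ii\theta}\zeta_{k-1}+O\Bigl(\frac{|k-a|}r\Bigr),\qquad
|\zeta_k|^2=1+O\Bigl(\frac1{\sqrt r}+\frac{|k-a|}r\Bigr).
\end{equation}
The first relation holds because, by \eqref{eq:rec},
$$
(J_{k+1}-e^{-\ii\theta}J_k)-e^{\ii\theta}(J_k-e^{-\ii\theta}J_{k-1})
=\frac{2(k-a)}r\,J_k .
$$
For the second, the increments of $Q$ are $-2kJ_k^2/r^2=O(r^{-2})$, whence
$$
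|J_{k+1}-e^{-\ii\theta}J_k|^2=Q_k+\frac{2(k-a)+1}r\,J_kJ_{k+1}
=Q_a+O\Bigl(\frac{|k-a|+1}{r^2}\Bigr).
$$
It remains to evaluate $Q_a$. With $M(y):=E\,(S-y)_+$ we have
$$
\frac{M(a)-M(a+\sqrt r\,)}{\sqrt r}\le P\{S>a\}\le
\frac{M(a-\sqrt r\,)-M(a)}{\sqrt r}\,.
$$
By Lemma~\ref{lm:mean} and \eqref{eq:mu}, both bounds are
$\theta/\pi+O(r^{-1/2})$. So \eqref{eq:Q} gives
$$
Q_a=\frac2{r^2}\bigl(M(a)+aP\{S>a\}\bigr)=\frac{2\sin\theta}{\pi r}+O(r^{-3/2}),
$$
which proves \eqref{eq:zeta}.

\emph{Step 3: summation.} By \eqref{eq:zeta} and \eqref{eq:sums},
$$
\sum_T\frac{|\zeta_k|^2|\zeta_l|^2}{(k-l)^2}
=\sum_T\frac{1+O\bigl(r^{-1/2}+(k-l)/r\bigr)}{(k-l)^2}
=\log\frac r{1+b-a}+O(1).
$$
The other term of \eqref{eq:sine} telescopes. Indeed, on $T$ the first relation
in \eqref{eq:zeta} gives
$$
(e^{-2\ii\theta}-1)\,\zeta_k^2=\zeta_{k-1}^2-\zeta_k^2+O\bigl((k-l)/r\bigr),
$$
and $|e^{-2\ii\theta}-1|=2\sin\theta$. For fixed $l$, the index $k$ runs over an
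interval starting at $b$, the weights $(k-l)^{-2}$ decrease, and the partial sums
of $\zeta_{k-1}^2-\zeta_k^2$ are bounded. Abel's inequality and \eqref{eq:sums}
now yield
$$
\sum_T\frac{\zeta_k^2\bar\zeta_l^{\,2}}{(k-l)^2}
=O\Bigl(\,\sum_{l<a}\frac1{(b-l)^2}\Bigr)+O\Bigl(\frac1r\sum_T\frac1{k-l}\Bigr)=O(1).
$$
Summing \eqref{eq:sine} over $T$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th3}$]
We have $N(a)=N(\lceil a\rceil)$ and $|\mu_r(a)-\mu_r(\lceil a\rceil)|\le1$. So
part (a) follows from \eqref{eq:EN} and Lemma~\ref{lm:mean}, and in part (b) we
may take the $a_i$ to be integers. Given $\alpha_0,\dots,\alpha_m\in\RR$, let
$$
f:=\frac{2\pi}{\sqrt{\log t}}\sum_{i=0}^m\alpha_i\,{\bf 1}_{[a_i,\infty)} .
$$
Then $\sup|f|\to0$, and $\sum_i\alpha_i\xi_t(a_i)=X_f-E^tX_f+o(1)$ by part (a).
Since $\log r\sim\frac12\log t$, Lemma~\ref{lm:cov} gives
$\Var X_f\to\sum_{i,j}\alpha_i\alpha_js_{ij}$. By Lemma~\ref{lm:clt}, the
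characteristic function of $(\xi_t(a_0),\dots,\xi_t(a_m))$ tends to
$\exp(-\frac12\sum_{i,j}\alpha_i\alpha_js_{ij})$, as required.
\end{proof}

\heading{5. LINK WITH EARLIER PROOFS}

The outline followed here (poissonize, prove a central limit theorem for particle
counts, and invert the counting function) is that of Bogachev and Su \cite{BS};
its last two steps parallel \cite{G}. The simplification is in the moments, where
Lemmas \ref{lm:mean} and \ref{lm:cov} replace Lemma~1 of \cite{BS}. For the mean,
a single Fourier integral treats all values of $a$ at once. For the covariance,
inequality \eqref{eq:tail} disposes of the edges and of everything beyond them.
In the bulk, Debye's formula would supply an amplitude and a phase. Here the
amplitude is read off from the mean through \eqref{eq:Q}, and the phase is never
computed, because it is enough to know that it rotates. The errors in both
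moments are $O(1)$, whereas the variance in \cite{BS} is stated with error
$o(\log t)$.

\begin{remark}
The separate tools are known. The control of an exponential moment by the
variance, through commutators with a projection kernel, follows the approach of
Breuer and Duits \cite{BD}; see Deleporte and Lambert \cite{DL} for the
commutator method applied to counting statistics. Inequality \eqref{eq:tail} is
the analogue of the standard Christoffel--Darboux bound for the variance of a
Lipschitz statistic (see, e.g., \cite{BD}). The coupling in Sect.~3 is a pathwise
version of Johansson's de-poissonization by monotonicity \cite{J1}.
\end{remark}

\begin{remark}
Formula \eqref{eq:char} is a case of Neumann's addition theorem, and
\eqref{eq:Q} is a summation formula of classical type (see \cite{W}). The
variable $S$ is the position of a continuous-time quantum walk, whose arcsine
limit law was proved by Konno \cite{Ko}. The $\zeta_k$ are discrete Pr\"ufer
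variables, familiar from the spectral theory of Jacobi matrices \cite{KLS}.
\end{remark}

\renewcommand{\refname}{\centerline{\normalfont\large REFERENCES}}
\end{document}
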